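\documentclass[a4paper,10pt]{article}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyr}{"58}
\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}\newcommand{\RR}{\mathbf R}\newcommand{\CC}{\mathbf C}
\newcommand{\A}{\mathscr A}\newcommand{\W}{\mathscr W}\newcommand{\Xb}{\overline X}\newcommand{\kb}{\overline k}
\renewcommand{\H}{\mathrm H}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\id}{id}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
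\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{On the conjecture of Birch and Swinnerton-Dyer for Abelian schemes of unitary type over higher dimensional bases over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\A$ be an Abelian scheme over a smooth projective variety $X$ over a finite field of characteristic $p$. Suppose that it is of unitary type with signature $(n,1)$ and varies in at least two moduli. We embed $\H^1(\Xb,V_\ell\A)$ into the cohomology of a constant Abelian variety over a curve. This has the following consequences, in arbitrary rank and without any finiteness hypothesis. The Frobenius acts semisimply, and the analytic rank equals the corank of the $\ell^\infty$-Selmer group for every $\ell\ne p$. Modulo its divisible subgroup, the prime-to-$p$ part of the Tate-Shafarevich group is finite and satisfies the special value formula. The central zero is accounted for by algebraic one-cycles. We do not prove that the divisible subgroup vanishes, but show that this is equivalent to the agreement of numerical and homological equivalence for these one-cycles.

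\medskip\noindent\textbf{Keywords:} Birch-Swinnerton-Dyer conjecture; Tate conjecture; semisimplicity of the Frobenius; special cycles

\noindent\textbf{MSC 2020:} 11G40, 11G18, 14C25, 14F20
\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective geometrically connected variety of dimension $d$ over $k=\mathbf F_q$, and let $\A/X$ be an Abelian scheme. Write $\rho$ for the vanishing order of its $L$-function at $1$. For $\ell\neq p$, write $\sigma_\ell$ for the corank of the Selmer group $\H^1(X,\A[\ell^\infty])$. Then
\[
\rk\A(X)\le\sigma_\ell\le\rho ,
\]
and the conjecture of Birch and Swinnerton-Dyer predicts two equalities. The first is the finiteness of the $\ell$-primary part of $\Sha(\A/X)=\H^1(X,\A)$. The second is the semisimplicity of the Frobenius at the eigenvalue $1$ on $\H^1(\Xb,V_\ell\A)$.

For $d=1$, the conjecture was put into geometric form by Artin and Tate~\cite{TaB}. Milne~\cite{Mi} proved it for constant Abelian varieties, and Schneider~\cite{Sc} and Kato and Trihan~\cite{KT} reduced it to the finiteness of one primary component of $\Sha$. Keller~\cite{Ke} extended the conditional theory to all $d$, and Ertl, Keller and Qin~\cite{EKQ} treated arbitrary finitely generated fields of characteristic $p$. The families for which~\cite{Ke} proves the conjecture become constant up to isogeny on a covering of $X$. For Abelian schemes with infinite geometric monodromy, both equalities are open in general. So are the independence of $\sigma_\ell$ from $\ell$ and the finiteness of $\Sha$ modulo its divisible subgroup.

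Here we settle these questions, apart from the first equality, for a class of Abelian schemes with infinite monodromy. The argument needs a base of dimension at least two. Neither $X$ nor $\A/X$ is assumed to lift to characteristic $0$.

\begin{definition}\label{def}
Let $F$ be a CM field in which $p$ is unramified. We say that $\A/X$ is of \textbf{unitary type} if $\A_{\Xb}$ has an action of $O_F$ and a polarisation of degree prime to $p$ whose Rosati involution induces complex conjugation on $O_F$. For a CM type $\Phi\subset\Hom(O_F,\kb)$, put
\[
\W=\bigoplus_{\tau\in\Phi}(\Lie\A)_{\overline\tau}^\vee,\qquad s=\rk\W .
\]
We call $\A/X$ \textbf{positive} if one of the following holds for some $\Phi$:
\begin{itemize}
\item[(P1)] $s=1$, and the image of $\Xb$ in the moduli space of polarised Abelian varieties has dimension $\ge2$;
\item[(P2)] $1\le s<d$, and $\W$ is ample.
\end{itemize}
\end{definition}

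The condition $s=1$ says that the signature is $(n,1)$ at one infinite place and definite at the others. Every variety of dimension $\ge 2$ has an alteration carrying a positive Abelian scheme, and the rank can be arbitrarily large (Example~\ref{ex}).

In section~\ref{sec:top}, we prove a topological relation between an Euler class and zero loci of lattice vectors. In section~\ref{sec:mod}, we apply it to a unitary moduli scheme and reduce it modulo $p$. Pulling it back to $X$ in section~\ref{sec:curves} gives our first result, which relates $\A/X$ to the constant case studied by Milne.

\begin{maintheorem}\label{T1}
Let $\A/X$ be of unitary type and positive. Over some finite extension of $k$, there are an Abelian variety $B$, a smooth projective curve $C$ (not necessarily connected), a morphism $C\to X$ and a homomorphism $\psi:\A_C\to B\times C$ such that
\[
\psi_*:\H^1(\Xb,V_\ell\A)\longrightarrow\H^1(\overline C,\Q_\ell)\otimes V_\ell B
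\]
is injective for all $\ell\ne p$. In particular, the Frobenius acts semisimply on $\H^1(\Xb,V_\ell\A)$.
\end{maintheorem}

In section~\ref{sec:BSD}, we deduce the next two theorems. The special value $c$ and the cohomological regulator $R_\ell(\A/X)$ are those of~\cite{Ke} and are recalled there.

\begin{maintheorem}\label{T2}
Let $\A/X$ be of unitary type and positive.

\noindent(a) One has $\rho=\sigma_\ell$ for all $\ell\ne p$.

\noindent(b) With $\delta=\rho-\rk\A(X)$, there is a finite group $\Sha_0$ such that
\[
\Sha(\A/X)[\text{non-}p]\cong\Sha_0\oplus\bigoplus_{\ell\ne p}(\Q_\ell/\Z_\ell)^\delta .
\]
(c) For all $\ell\ne p$, the pairings defining $R_\ell(\A/X)$ are non-degenerate, and
\[
|c|_\ell^{-1}=\frac{|\Sha_0[\ell^\infty]|\cdot R_\ell(\A/X)}{|\A(X)[\ell^\infty]|\cdot|\H^2(\Xb,T_\ell\A)^\Gamma|}.
\]
\end{maintheorem}

Let $W$ be the total space of the dual Abelian scheme $\A^t$. A superscript $-$ denotes the part on which $[-1]$ acts by $-1$.

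\begin{maintheorem}\label{T3}
Let $\A/X$ be of unitary type and positive, and let $\ell\ne p$.

\noindent(a) The space $(\H_2(\overline W)^-)^\Gamma$ of Tate classes has dimension $\rho$ and is spanned by one-cycles on $W$.

\noindent(b) The equality $\rho=\rk\A(X)$ holds iff every numerically trivial anti-invariant one-cycle on $W$ is homologically trivial.
\end{maintheorem}

This falls short of the full conjecture, since we do not prove $\delta=0$. By Theorem~\ref{T3}, what remains for these Abelian schemes is a case of Grothendieck's standard conjecture for one-cycles. Its analogue in characteristic $0$ is a theorem of Lieberman~\cite{Li}.

The method has several sources. Proposition~\ref{euler} is a weak, asymptotic form of the modularity theorems of Kudla and Millson~\cite{KM} and Funke and Millson~\cite{FM}. Our direct proof is close in spirit to the use of compact duals by Tayou and Tholozan~\cite{TT}. The special cycles are those of Kudla and Rapoport~\cite{KR}. Averaging cycle classes and applying hard Lefschetz is how Venkataramana~\cite{Ve} proves restriction theorems for complex Shimura varieties; see also~\cite{BMM} for ball quotients. Maulik~\cite{Ma} reduced a relation between special divisors and the Hodge bundle modulo $p$ in his work on supersingular K3 surfaces. What we add is the use of such a relation with coefficients in $\End(V_\ell\A)$ on an arbitrary variety mapping to the special fibre.

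\paragraph{Notation.}
A bar denotes base change to $\kb$. We write $\Gamma$ for the absolute Galois group of $k$ and $\Fr$ for the geometric Frobenius. The prime $\ell$ is different from $p$. For $W$ smooth and projective, $\H_2(\overline W)$ is the dual of $\H^2(\overline W,\Q_\ell(1))$. Cycles have rational coefficients. The subscript $\mathrm{nd}$ denotes the quotient by the maximal divisible subgroup. By~\cite{De}, $\H^i(\Xb,V_\ell\A)$ is pure of weight $i-1$, and the characteristic polynomial of $\Fr$ on it is rational and independent of $\ell$, see~\cite[section~2.6]{Ke}.

\section{Euler classes and zero loci of lattice vectors}\label{sec:top}

Let $Y$ be a connected manifold with the homotopy type of a finite complex. Let $\Lambda$ be a local system of lattices of rank $r$ on $Y$ with a flat non-degenerate quadratic form $Q:\Lambda\to\Z$. Suppose given an orthogonal decomposition
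\[
\Lambda_\RR=P\oplus N
\]
into oriented smooth subbundles, with $Q$ positive definite on $P$ and negative definite on $N$, and with $\rk N=2s>0$. Write $x_N$ for the $N$-component of $x$.

For $n\ge1$, the vectors $x\in\Lambda$ with $Q(x)=n$ form a covering space of $Y$. Assume that on it the section $x\mapsto x_N$ is transversal to zero. Its zero locus $Y_n$ is then a co-oriented submanifold. The map $i_n:Y_n\to Y$ is proper because $Q$ is definite on $P$. Put
\[
\zeta_n=i_{n*}(x\otimes x)\in\H^{2s}(Y,\Lambda\otimes\Lambda).
\]
Let $Q^\vee=\sum e_j\otimes e_j^\vee$, where $(e_j)$ and $(e_j^\vee)$ are dual bases for the symmetric bilinear form with $\langle x,x\rangle=Q(x)$. This is a global section of $\Lambda_\Q\otimes\Lambda_\Q$.

\begin{proposition}\label{euler}
The class $e(N)\cdot Q^\vee$ lies in the $\Q$-span of the $\zeta_n$.
\end{proposition}

\begin{proof}
If $P=0$, then $N$ is flat with finite monodromy, so $e(N)$ is torsion. Assume $P\ne0$. As all classes involved are rational, it suffices to treat the $\CC$-span.

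\emph{Step 1: averaging.} Choose a Thom form of $N$ supported in the unit disc bundle. For a local flat section $x$ of $\Lambda_\RR$ with $Q(x)>0$, let $\theta(x)$ be its pullback along $x_N/\sqrt{Q(x)}$. Then $\zeta_n$ is represented by
\[
\sum_{x\in\Lambda,\ Q(x)=n}\theta(x)\,x\otimes x .
\]
The sum is locally finite, since on the support of $\theta(x)$ one has $-Q(x_N)\le Q(x)$ and $Q(x-x_N)\le2Q(x)$.

Fix a non-zero smooth function $h\ge0$ with compact support in $(0,\infty)$. For $t>0$, the finite sum $t^{r+2}\sum_nh(t^2n)\zeta_n$ is represented by
\[
t^r\sum_{x\in t\Lambda}h(Q(x))\,\theta(x)\,x\otimes x .
\]
These are Riemann sums of a smooth integrand whose support is proper over $Y$. As $t\to0$, they converge locally uniformly to its integral over $\Lambda_\RR$. In polar coordinates, this integral is a positive constant times
\[
\Omega=\int_{Q(x)=1}\theta(x)\,(x\otimes x)\,\eta ,
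\]
where $\eta$ is the contraction of the flat volume form of $\Lambda_\RR$ with the Euler vector field. Periods over compact cycles converge as well, and the cohomology is finite dimensional. Hence $[\Omega]$ lies in the span of the $\zeta_n$.

\emph{Step 2: passage to a sphere bundle.} Let $\mathscr Q\subset\mathscr Q_\CC$ be the bundles of quadrics $Q=1$ in $\Lambda_\RR$ and $\Lambda_\CC$. On a fibre of $\mathscr Q_\CC$, the expression $(x\otimes x)\eta$ is a holomorphic form of top degree, so it is closed. Pulling it back in flat trivialisations gives a closed $(r-1)$-form $\beta$ on the total space $\mathscr Q_\CC$, with values in $\Lambda_\CC\otimes\Lambda_\CC$.

Up to sign, $\Omega$ is the integral along the fibres of $\mathscr Q\to Y$ of the product of $\beta$ with the pullback of the Thom form. Let $S(P)$ be the unit sphere bundle of $P$. The map $(u,v)\mapsto\sqrt{1-Q(v)}\,u+v$ identifies $S(P)\times_YN$ with $\mathscr Q$. The Thom isomorphism therefore gives
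\[
[\Omega]=\pm\int_{S(P)/Y}[\beta].
\]

\emph{Step 3: the compact form.} Inside $\mathscr Q_\CC$ lies the unit sphere bundle
\[
\mathscr S=\{u+iv: u\in P,\ v\in N,\ Q(u)-Q(v)=1\}
\]
of the Euclidean bundle $P\oplus iN$. In $\mathscr S$, the subbundle $S(P)$ is the transversal zero locus of the section $v$ of the pullback of $N$. So
\[
\int_{S(P)/Y}[\beta]=\pm\,e(N)\cdot\int_{\mathscr S/Y}[\beta].
\]
On a fibre of $\mathscr S$, the form $\eta$ is a non-zero complex multiple of the round volume form. The mean of $x\otimes x$ over the round sphere is $Q^\vee/r$. Thus $[\Omega]$ is a non-zero multiple of $e(N)\cdot Q^\vee$.
\end{proof}

\section{Special cycles on unitary moduli schemes}\label{sec:mod}

\subsection{The moduli scheme and its special cycles}

Let $\A/X$ be of unitary type, and fix $\Phi$ with $s\ge1$. Embed the Witt ring of $\kb$ into $\CC$. This identifies $\Hom(O_F,\kb)$ with $\Hom(F,\CC)$. Abelian varieties with complex multiplication have potentially good reduction. So there are a discrete valuation ring $R\subset\CC$, finite over the Witt ring, and an Abelian scheme $B/R$ with complex multiplication by $O_F$ of type $\Phi$. Choose a polarisation $\mu$ of $B$ inducing complex conjugation on $O_F$.

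Consider polarised Abelian schemes with $O_F$-action as in Definition~\ref{def} and with a full level structure of some level $\geq3$ prime to $p$. Require the degree of the polarisation and the ranks of the $\Lie_\tau$ to be those of $\A$. Their moduli scheme is smooth and quasi-projective over $R$, see~\cite[\S5]{Ko} and~\cite{La}. A connected finite \'etale covering $X'$ of $\Xb$ acquires a level structure, and hence a classifying morphism
\[
f:X'\to M_{\kb}
\]
to the special fibre of a connected component $M$. As $M$ is smooth and has an $R$-point by Hensel's lemma, $Y=M(\CC)$ is connected. Let $(A,\lambda)$ be the universal polarised Abelian scheme. We also write $\W$ for the bundle of Definition~\ref{def} on $M$.

For an $O_F$-linear homomorphism $x:B\to A$ over an $M$-scheme, put
\[
x^\dagger=\deg(\mu)\,\mu^{-1}x^t\lambda:A\to B,\qquad Q(x)=\Tr_{F/\Q}(x^\dagger x).
\]
The homomorphisms with $Q(x)=n\geq1$ are represented by a finite unramified $M$-scheme, as in~\cite{KR}. Indeed, the scheme of homomorphisms is unramified by rigidity and satisfies the valuative criterion by the N\'eron property. The element $x^\dagger x\in O_F$ is totally positive of trace $n$, so it takes finitely many values, and each value fixes the Hilbert polynomial of the graph of $x$. Let
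\[
i_n:Z_n\to M
\]
be the closure of the reduced generic fibre of this scheme. It is flat over $R$.

\subsection{The relation in characteristic zero}

On $Y$, put $\Lambda=\Hom_{O_F}(\H_1(B,\Z),\H_1(A,\Z))$. The operation $\dagger$ is $\deg\mu$ times the adjoint for the Riemann forms. So $x^\dagger$ and $Q(x)$ make sense for all $x\in\Lambda$, and $(x,y)\mapsto y^\dagger x$ is a non-degenerate Hermitian form over $F$.

Let $P$ and $N$ consist of the maps $\Lie B\to\Lie A$ in $\Lambda_\RR$ which are complex linear and antilinear, respectively. The Riemann forms define Euclidean metrics on the Lie algebras. On $P$, the operation $\dagger$ is a positive multiple of the Euclidean adjoint, and on $N$ it is a negative multiple. Hence $P\oplus N$ is an orthogonal decomposition with the signs required in section~\ref{sec:top}.

The kernel of $\H_1(B,\CC)\to\Lie B$ has type $\overline\Phi$. Restricting $x$ to it and projecting to $\Lie A$ identifies $N$ with $\W^\vee$. Under this identification, $x_N$ is a holomorphic section, and it vanishes exactly where $x$ is a homomorphism of Abelian varieties.

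The zeros are transversal. Write $\Lambda_\RR=\bigoplus_{\tau\in\Phi}\Lambda_\tau$. By the complex uniformisation~\cite[\S8]{Ko}, $Y$ is locally the product of the spaces of maximal negative subspaces $N_\tau\subset\Lambda_\tau$. Its tangent space is $\bigoplus\Hom(N_\tau,P_\tau)$. At a zero, the derivative of $x_N$ sends $(u_\tau)$ to $(u_\tau^*x_\tau)$, where $*$ is the Hermitian adjoint. This map is onto, because all components $x_\tau$ of a non-zero lattice vector are non-zero. Consequently $Z_n(\CC)=Y_n$, and $Z_n$ has pure codimension $s$ in $M$.

\begin{lemma}\label{betti}
There are integers $D\ne0$ and $a_n$, almost all $a_n$ being zero, such that
\[
D\,c_s(\W)\cdot\id=\sum_na_n\,i_{n*}(xx^\dagger)\quad\text{in }\H^{2s}(Y,\End\H_1(A,\Z)).
\]
\end{lemma}

\begin{proof}
We apply $x\otimes y\mapsto xy^\dagger$ to Proposition~\ref{euler}. It suffices to show that $Q^\vee$ goes to the identity, for we can then clear denominators and torsion.

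Choose an orthogonal $F$-basis $(x_a)$ of $\Lambda_\Q$. Choose a $\Q$-basis $(u_j)$ of $F$, with dual basis $(u_j')$ for the trace form. The basis dual to $(u_jx_a)$ is $(\overline{u_j'}\,x_a/x_a^\dagger x_a)$. So the image of $Q^\vee$ is
\[
\Big(\sum_ju_ju_j'\Big)\sum_a\frac{x_ax_a^\dagger}{x_a^\dagger x_a}.
\]
The first factor is $1$. The second is the sum of the orthogonal projectors onto the images of the $x_a$, which is the identity.
\end{proof}

\subsection{The relation in characteristic $p$}

\begin{lemma}\label{spec}
Let $\mathscr F$ be a finite locally constant sheaf on $M$ of order prime to $p$. A class in $\H^j(M,\mathscr F)$ which vanishes on $Y$ vanishes on $M_{\kb}$.
\end{lemma}

\begin{proof}
Let $\overline K\subset\CC$ be the algebraic closure of the fraction field of $R$, and let $\overline R$ be the integral closure of $R$ in it. Smooth base change gives $\H^j(M_{\overline R},\mathscr F)=\H^j(M_{\overline K},\mathscr F)$, and the latter group is $\H^j(Y,\mathscr F)$. The restriction to $M_{\kb}$ factors through $M_{\overline R}$.
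\end{proof}

Let $\nu$ be prime to $p$. Since $Z_n$ is flat and $M$ is smooth over $R$, the trace morphism~\cite[XVIII, 2.9]{SGA} and Poincar\'e duality give a Gysin morphism $i_{n*}\Z/\nu\to\Z/\nu(s)[2s]$ on $M$. It restricts to the usual one on $Y$. Tensoring it with $A[\nu]$ gives the last arrow in
\begin{equation}\label{cn}
\kappa_n:\ A[\nu]\xrightarrow{\ x^\dagger\ }i_{n*}B[\nu]\xrightarrow{\ x\ }i_{n*}i_n^*A[\nu]\longrightarrow A[\nu](s)[2s].
\end{equation}

\begin{proposition}\label{modp}
In the derived category of sheaves of $\Z/\nu$-modules on $M_{\kb}$, one has
\[
D\,c_s(\W)\cdot\id=\sum_na_n\kappa_n:\ A[\nu]\to A[\nu](s)[2s].
\]
\end{proposition}

\begin{proof}
Both sides are restrictions of elements of $\H^{2s}(M,\End(A[\nu])(s))$. These agree on $Y$ by Lemma~\ref{betti}, so Lemma~\ref{spec} applies.
\end{proof}

\section{Reduction to a constant Abelian variety over a curve}\label{sec:curves}

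\subsection{The kernel of the restriction}

\begin{proposition}\label{kernel}
Let $\A/X$ be of unitary type with $s\ge1$. Then there are $B$, $C$ and $\psi$ as in Theorem~\ref{T1} such that $c_s(\W)\cup u=0$ for all $\ell$ and all $u\in\ker\psi_*$.
\end{proposition}

\begin{proof}
Pullback to $X'$ is injective on rational cohomology, so we may assume $X'=\Xb$. Let $Z$ be the disjoint union of the schemes $Z_n\times_M\Xb$ with $a_n\ne0$. It is finite over $\Xb$. From now on $B$ denotes the special fibre, so that we have a homomorphism $x^\dagger:\A_Z\to B\times Z$.

Pull back Proposition~\ref{modp} along $f$. By finite base change and~\eqref{cn}, multiplication by $D\,c_s(\W)$ on $\H^1(\Xb,\A[\nu])$ factors through
\[
x^\dagger:\H^1(\Xb,\A[\nu])\to\H^1(Z,B[\nu]).
\]
This uses no transversality of $f$ and no hypothesis on the dimension of $Z$. Letting $\nu$ run through the powers of $\ell$, we see that $c_s(\W)$ annihilates the kernel of
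\begin{equation}\label{toZ}
\H^1(\Xb,V_\ell\A)\to\H^1(Z,\Q_\ell)\otimes V_\ell B .
\end{equation}

By~\cite{dJ}, there is a smooth projective $\tilde Z$ surjecting onto $Z$. Choose a smooth complete intersection curve in each positive dimensional component of $\tilde Z$, and let $C$ be the disjoint union of these curves. Let $\psi$ be the pullback of $x^\dagger$. All these data descend to a finite extension of $k$.

By weak Lefschetz, $\H^1(\tilde Z,\Q_\ell)$ injects into $\H^1(\overline C,\Q_\ell)$. By cohomological descent, the kernel of $\H^1(Z,\Q_\ell)\to\H^1(\tilde Z,\Q_\ell)$ is a subquotient of $\H^0(\tilde Z\times_Z\tilde Z,\Q_\ell)$. Its tensor product with $V_\ell B$ therefore has weight $-1$. The image of~\eqref{toZ} has weight $0$, so the two meet trivially. Thus $\psi_*$ and~\eqref{toZ} have the same kernel.
\end{proof}

\subsection{Hard Lefschetz for the top Chern class}

\begin{lemma}\label{HL}
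If $\A/X$ is positive, then multiplication by $c_s(\W)$ is injective on $\H^1(\Xb,V_\ell\A)$.
\end{lemma}

\begin{proof}
Assume again that $X'=\Xb$. Write $V=V_\ell\A$ and omit Tate twists. Let $S\subset\Xb$ be a smooth complete intersection of dimension $s+1$. By weak Lefschetz, $\H^1(\Xb,V)$ injects into $\H^1(S,V)$. So let $u\in\H^1(S,V)$ satisfy $c_s(\W)\cup u=0$. We have to show $u=0$.

(P1): On $Y$, the polarisation exhibits the flat bundle $\H_1(A,\CC)_\tau\otimes\mathscr O_Y$ as an extension of $(\Lie A)_\tau$ by $(\Lie A)_{\overline\tau}^\vee$. So $(\Lie A)_\tau$ and $(\Lie A)_{\overline\tau}$ have the same rational first Chern class. For $\omega=\det(\Lie A)^\vee$, it follows that $c_1(\omega)=2c_1(\W)$ up to torsion. By Lemma~\ref{spec}, this equality holds in $\H^2(S,\Q_\ell)$.

The scheme $M$ is finite over a Siegel moduli scheme, so $\omega$ is ample on $M$, see~\cite{MB,FC}. Since $\dim f(\Xb)\ge2$, we have $c_1(\omega)^2\cdot S>0$. Hence $f:S\to f(S)$ is a generically finite morphism of surfaces, and so it is semismall. Therefore $\mathrm Rf_*V[2]$ is a pure perverse sheaf on the projective surface $f(S)$. By the hard Lefschetz theorem~\cite[5.4.10]{BBD}, $c_1(\omega):\H^1(S,V)\to\H^3(S,V)$ is bijective, and $u=0$.

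(P2): We use the argument of Bloch and Gieseker~\cite{BG}. The bundle $\pi:\mathbf P(\W)\to S$ of rank one quotients has total dimension $2s$, and $\xi=c_1(\mathscr O(1))$ is ample. Put
\[
\gamma=\sum_{j=0}^{s-1}(-1)^jc_j(\W)\,\xi^{s-1-j}.
\]
Then $\xi\gamma=\pm c_s(\W)$ and $\pi_*\gamma=1$. So $\xi$ annihilates $u\gamma\in\H^{2s-1}(\mathbf P(\W),V)$. Hard Lefschetz gives $u\gamma=0$, whence $u=\pi_*(u\gamma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Injectivity follows from Proposition~\ref{kernel} and Lemma~\ref{HL}. The map $\psi_*$ commutes with a power of $\Fr$. That power acts semisimply on $\H^1(\overline C,\Q_\ell)$ and on $V_\ell B$ by Weil's theorem, and hence on $\H^1(\Xb,V_\ell\A)$. In characteristic $0$, an automorphism with a semisimple power is semisimple.
\end{proof}

\section{Consequences for the conjecture}\label{sec:BSD}

\subsection{The Selmer group and the special $L$-value}

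Following~\cite{Ke}, put
\[
L(\A/X,z)=\frac{\det(1-q^{1-z}\Fr\mid\H^1(\Xb,V_\ell\A))}{\det(1-q^{1-z}\Fr\mid\H^0(\Xb,V_\ell\A))}\sim c\,(1-q^{1-z})^\rho\qquad(z\to1).
\]
Modulo torsion, the cup product pairs $\H^{2d-1}(X,T_\ell\A^t(d-1))$ with $\H^1(X,T_\ell\A)$ and with $\H^2(X,T_\ell\A)$, with values in $\Z_\ell$. Call these pairings $\langle\cdot,\cdot\rangle_\ell$ and $(\cdot,\cdot)_\ell$, and set
\[
R_\ell(\A/X)=\big|\det\langle\cdot,\cdot\rangle_\ell/\det(\cdot,\cdot)_\ell\big|_\ell^{-1}.
\]

\begin{proposition}[{\cite[section~2.7]{Ke}}]\label{keller}
One has $\H^2(X,T_\ell\A)_{\mathrm{tors}}\cong\H^1(X,\A[\ell^\infty])_{\mathrm{nd}}$. Suppose that $\Fr$ is semisimple at the eigenvalue $1$ on $\H^1(\Xb,V_\ell\A)$. Then $\rho=\rk_{\Z_\ell}\H^1(X,T_\ell\A)=\sigma_\ell$, both pairings are non-degenerate, and
\[
|c|_\ell^{-1}=\frac{|\H^2(X,T_\ell\A)_{\mathrm{tors}}|\cdot R_\ell(\A/X)}{|\A(X)[\ell^\infty]|\cdot|\H^2(\Xb,T_\ell\A)^\Gamma|}.
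\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T2}]
Part (a) follows from Theorem~\ref{T1} and Proposition~\ref{keller}. The Kummer sequence
\[
0\to\A(X)\otimes\Q_\ell/\Z_\ell\to\H^1(X,\A[\ell^\infty])\to\Sha(\A/X)[\ell^\infty]\to0
\]
then shows that $\Sha(\A/X)[\ell^\infty]$ has corank $\delta$. Its first term is divisible, so
\[
\Sha(\A/X)[\ell^\infty]_{\mathrm{nd}}\cong\H^2(X,T_\ell\A)_{\mathrm{tors}}.
\]
Both (b) and (c) will follow once we know that this finite group vanishes for almost all $\ell$.

The variety $W$ is smooth and projective. By Gabber's theorem~\cite{Ga}, $\H^*(\overline W,\Z_\ell)$ is torsion-free for almost all $\ell$. The endomorphism $[2]^*$ acts by $2^j$ on the $j$-th direct image under $W\to X$. So for large $\ell$, the group $\H^i(\Xb,T_\ell\A)$ is a direct summand of $\H^{i+1}(\overline W,\Z_\ell(1))$ and is torsion-free. For such $\ell$, weights give $\H^2(\Xb,T_\ell\A)^\Gamma=0$. The Hochschild-Serre sequence then gives
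\[
\H^2(X,T_\ell\A)=H_\Gamma,\qquad H=\H^1(\Xb,T_\ell\A).
\]

Let $m\in\Q[t]$ be the product of the distinct monic irreducible factors, other than $t-1$, of the characteristic polynomial of $\Fr$ on $H$. It does not depend on $\ell$. By Theorem~\ref{T1}, $(\Fr-1)\,m(\Fr)=0$ on $H$. For almost all $\ell$, one has $m\in\Z_\ell[t]$ and $m(1)\in\Z_\ell^\times$. Then $H=\ker(\Fr-1)\oplus\ker m(\Fr)$, and $\Fr-1$ is invertible on the second summand. Thus $H_\Gamma\cong\ker(\Fr-1)$ is torsion-free.
\end{proof}

\subsection{One-cycles}

\begin{proof}[Proof of Theorem~\ref{T3}]
(a) The Leray spectral sequence of $W\to X$ degenerates rationally, again by the action of $[2]^*$. It identifies $\H^2(\overline W,\Q_\ell(1))^-$ with $\H^1(\Xb,V_\ell\A)$. By Theorem~\ref{T1}, the $\Gamma$-invariants of this space and of its dual $\H_2(\overline W)^-$ have dimension $\rho$ and are in perfect duality.

Let $k'$ be a finite extension of $k$ over which $B$, $C$ and $\psi$ are defined. The dual of $\psi$ is a morphism $B^t\times C\to W_{k'}$ commuting with $[-1]$. On the anti-invariant parts of $\H^2$, it induces $\psi_*$. Dually,
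\[
\H_2(\overline{B^t\times C})^-\to\H_2(\overline W)^-
\]
is surjective. The source is a semisimple Frobenius module, so the map remains surjective on invariants over $k'$.

By Tate's theorem~\cite{Ta}, the invariants in $\H^2(\overline{B^t\times C},\Q_\ell(1))$ are spanned by divisors. By hard Lefschetz, those in $\H_2(\overline{B^t\times C})$ are spanned by one-cycles. Taking anti-invariant parts, pushing forward to $W_{k'}$ and taking the trace to $k$ proves (a).

(b) A section of $\A$ is a rigidified line bundle on $W$ which is algebraically trivial on the fibres. This gives a map $\A(X)\otimes\Q\to\NS(W)_\Q^-$. It is surjective, because $\mathscr L\otimes[-1]^*\mathscr L^{-1}$ is of this form for every line bundle $\mathscr L$. It is injective, because a numerically trivial line bundle over a finite field is torsion. Hence
\[
\dim\NS(W)^-_\Q=\rk\A(X).
\]

Suppose that numerically trivial anti-invariant one-cycles are homologically trivial. Then the $\Q$-space of classes of anti-invariant one-cycles embeds into the dual of $\NS(W)_\Q^-$. By (a), it spans a $\Q_\ell$-space of dimension $\rho$. So $\rho\le\rk\A(X)$, and equality follows.

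Conversely, suppose $\rho=\rk\A(X)$. Since $\NS(W)\otimes\Q_\ell$ injects into cohomology, divisors span the invariants of $\H^2(\overline W,\Q_\ell(1))^-$. By the perfect duality noted in (a), an anti-invariant one-cycle orthogonal to all divisors has class zero.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex}
Take $[F:\Q]\ge4$ and signature $(n,1)$ at one place, definite at the others, with $n\ge2$. Then $M$ is projective over $R$ of relative dimension $n$, see~\cite[section~5.3.3]{La}. The theorems apply to the pullback of the universal Abelian scheme along any morphism to $M_{\kb}$ whose image has dimension at least two. This includes inseparable and wildly ramified coverings. In the following, we enlarge $k$ as needed.

Let $X_0$ be smooth and projective of dimension $d\ge2$. A smooth complete intersection $X\subset \overline{X}_0\times M_{\kb}$ of dimension $d$ is an alteration of $\overline X_0$ and satisfies (P1).

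Let $X$ be a smooth complete intersection surface in the $j$-fold fibre power of the universal Abelian scheme over $M_{\kb}$. Then (P1) holds. The $j$ projections are independent sections, since every non-zero integral combination of them has positive height. So $\rk\A(X)\ge j$.
\end{example}

\begin{remark}
The argument gives nothing over a curve, since there $c_s(\W)$ annihilates $\H^1(\Xb,V_\ell\A)$ for reasons of dimension.
\end{remark}

\end{document}
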